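\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{Pr}}

\title{Pseudorandom Generators with Near-Quadratic Seeds\\ from the Failure of Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Either every samplable source can be compressed efficiently to its entropy, or pseudorandom generators exist. The known general ways of turning incompressibility into pseudorandomness first \emph{flatten} the source by independent repetition. For a source with $m$ random bits whose efficient descriptions are $g$ bits too long, this costs about $m\,(m/g)^2$ seed bits. This step is responsible for the cubic seed length of the best generators based on general assumptions.

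We show that repetition is not the cheapest way to flatten. A series--parallel network of hashed copies of the source reduces the seed length to about $m\,(m/g)^{1+\eps}$ for every constant $\eps>0$, with a polynomial loss in security. Up to factors depending on the security parameter, this has the following consequences.
\begin{enumerate}
\item Every statistically binding commitment with $n$ random bits yields a generator with seed length $n^{2+\eps}$. The best previous bound we know of is $n^3$.
\item Seed length $n^{2+\eps}$ also suffices for every one-way function in which some preimage size occurs with constant probability, whatever the other preimage sizes are.
\item For an arbitrary one-way function that is hard on only a $\delta$ fraction of its inputs, the seed length is $(n^{7/2}\delta^{-3/2})^{1+\eps}$. This improves on $n^3\delta^{-2}$ once $\delta$ is polynomially smaller than $1/n$.
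\end{enumerate}
For arbitrary strong one-way functions we do not improve the cubic bound of Vadhan and Zheng.

The main technical step builds, from $a$ copies' worth of randomness, a source whose information content fluctuates only $a^{\eps}$ times as much as that of one copy, while its computational gap is $\Omega(a)$ times as large.
\end{abstract}

\tableofcontents

\section{Introduction}

A sample $y$ of a distribution can be described with about $\log(1/\Prob[y])$ bits, a quantity called its \emph{information content}. Whether such descriptions can be written and read efficiently is a cryptographic question. Hirahara, Lu, and Nanashima \cite{HLN24} proved that all samplable distributions have efficient codes of nearly optimal expected length exactly when infinitely-often one-way functions do not exist. They obtained similar characterizations from conditional coding and from symmetry of information. Combined with the theorem of H{\aa}stad, Impagliazzo, Levin, and Luby \cite{HILL99}, this gives a dichotomy: either coding is possible, or there are pseudorandom generators.

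The two sides of the dichotomy are not equally well understood. On the coding side, the overhead is an additive logarithm. On the other side, a failure of coding on $n$-bit samples is only known to give a generator with a seed of about $n^3$ bits. The generator inherits its security from the $n$-bit source, so the exponent $3$ measures how much security is lost.

The loss has a simple cause. A hash function extracts a fixed number of bits, but the information content of a sample is a random variable. It may fluctuate by $n$ bits, while the computational advantage we want to harvest is a few bits. The standard remedy, \emph{flattening}, takes $t$ independent samples. The advantage grows like $t$ and the fluctuation like $n\sqrt t$, so $t\approx n^2$ samples are needed, and each costs $n$ random bits. We therefore ask: \emph{can a computational gap be made to dominate the fluctuation with fewer random bits than repetition uses?}

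\subsection{Flattening and the Seed Length of Generators}

We recall the results closest to ours, ignoring factors that depend on the security parameter.
\begin{enumerate}
\item For arbitrary one-way functions, Haitner, Reingold, and Vadhan \cite{HRV13} obtained seed length $n^4$ using next-bit pseudoentropy. Vadhan and Zheng \cite{VZ12} reduced it to $n^3$; see also \cite{MP23}. Haitner, Mazor, and Silbak \cite{HMS23} showed that incompressibility implies next-bit pseudoentropy, so these constructions apply to incompressible sources.
\item If there is no fluctuation to remove, the \emph{randomized iterate} \cite{GKL93,HHR06} gives seed length $O(n\log n)$. This covers regular one-way functions. Yu, Gu, Li, and Weng \cite{YGLW15} extended it to functions whose \emph{largest} preimage size, apart from a negligible fraction of inputs, occurs with noticeable probability.
\item Chen, G\"o\"os, Vadhan, and Zhang \cite{CGVZ18} proved that black-box entropy flattening needs $\Omega(n^2)$ calls to the sampler. In number of calls, repetition is optimal.
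\end{enumerate}

The difficulty is already present for a statistically binding bit commitment. There the gap is a full bit on every sample, and no next-bit argument is needed. Nevertheless, both the construction of \cite{HILL99,Gol90} and the route through one-way functions flatten by repetition, and we know of no previous construction with a subcubic seed.

\subsection{Our Results}

We give a different flattening procedure. It makes more calls than repetition and uses polynomially fewer random bits.

We use the following conventions. A primitive is \emph{$T$-secure} if no circuit of size $T$ breaks it with probability, or advantage, greater than $1/T$. Security is thus non-uniform. The constructions take an integer parameter $\kappa\ge 2$ with $\log T\le\kappa\le n$; the choice $\kappa=\lceil\log^2 n\rceil$ covers every polynomial $T$. The number $N\ge n$ bounds the circuit size of the primitive, and also $1/\delta$ when a parameter $\delta$ is present. A \emph{generator} is an oracle algorithm that runs in time $N^{O(1)}$ and doubles the length of its seed. It \emph{inherits the security} of a $T$-secure primitive if it is $T^{\Omega(1)}/N^{O(1)}$-secure. Hidden constants depend only on $\eps$.

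\subsubsection{Generators from Commitments}

Our first result applies to any two samplable distributions that are statistically far apart and computationally indistinguishable \cite{Gol90}. Examples are commitments to $0$ and to $1$ in a non-interactive statistically binding scheme, and a public key together with an encryption of $0$ or of $1$.

\begin{theorem}\label{t:com}
Let $\eps>0$ be a constant. Let $X_0$ and $X_1$ be distributions on $\bin^n$, each sampled from $n$ random bits. Suppose that their statistical distance is at least $1/2$ and that their indistinguishability is $T$-secure. Then there is a generator with seed length $n^{2+\eps}\kappa^{O(1)}$ that inherits this security.
\end{theorem}

\subsubsection{Generators from One-Way Functions}

For $f\colon\bin^n\to\bin^n$ and an integer $r\ge0$, let $\mathcal L_r$ be the set of strings $y$ with $2^r\le|f^{-1}(y)|<2^{r+1}$.

\begin{theorem}\label{t:owf}
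Let $\eps>0$ be a constant and let $f\colon\bin^n\to\bin^n$.
\begin{enumerate}
\item Suppose that $f$ is a $T$-secure one-way function and that $\Prob_x[f(x)\in\mathcal L_r]\ge\delta$. Then there is a generator, which takes $r$ as advice, with seed length $O\big((n^{2}(\kappa/\delta)^{3/2})^{1+\eps}\big)$.
\item Suppose that no circuit of size $T$ inverts $f$ with probability greater than $1-\delta$. Then there is a generator with seed length $O\big((n^{7/2}(\kappa/\delta)^{3/2})^{1+\eps}\big)$.
\end{enumerate}
Both generators are $T^{\Omega(1)}/N^{O(1)}$-secure.
\end{theorem}

The first item is subcubic whenever $\delta\ge n^{-2/3+\Omega(1)}$. Unlike \cite{YGLW15}, it assumes nothing about preimage sizes above $2^{r+1}$. The second item assumes no structure at all. Weak one-way functions, with $\delta$ an arbitrary inverse polynomial, are what reductions from meta-complexity naturally produce \cite{LP20}. For them, the construction of \cite{VZ12} run with a next-bit gap of $\Theta(\delta)$ costs $n^3/\delta^2$ seed bits.

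\subsubsection{Generators from a Coding Gap}

Both theorems come from a general statement about sources that violate the efficient coding theorem. For $F\colon\bin^m\to\bin^m$, the information content of the sample $F(x)$ is
\[
\iota_F(x):=\log\frac{1}{\Prob_{x'}[F(x')=F(x)]}\in[0,m].
\]
For a circuit $D$, let $|D|$ be the number of strings that $D$ accepts.

\begin{definition}
$F$ has a \emph{$T$-secure coding gap $g$} if every circuit $D$ of size at most $T$ satisfies
\[
\Prob_x\big[D(F(x))=1\ \text{ and }\ \log|D|\le\iota_F(x)+g\big]\le 1/T .
\]
A real random variable $Z$ has \emph{spread $\sigma$} if $\Exp[2^{|Z-a|/\sigma}]\le2$ for some real number $a$.
\end{definition}

The coding gap is a pointwise form of the metric entropy of \cite{BSW03}. To see the connection with coding, take any efficient encoder and decoder. The strings that are correctly encoded into at most $d$ bits form an efficiently decidable set of size less than $2^{d+1}$. Hence, if $F$ has coding gap $g$, almost no sample is encoded within $g-1$ bits of its information content. Note also that $\iota_F$ always has spread $m$.

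\begin{theorem}[Main theorem]\label{t:main}
Let $\eps\in(0,1)$ be a constant. Let $F\colon\bin^m\to\bin^m$ have circuit size at most $N$, where $N\ge m$. Let $\kappa\ge2$, $g$ and $\sigma$ be integers with
\[
\kappa\, m^{\eps}\le g\le\sigma\le m .
\]
Suppose that $\iota_F$ has spread $\sigma$ and that $F$ has a $T$-secure coding gap $g$, where $T\le2^\kappa$. Then there is a generator with seed length
\[
O\big(m\cdot(\kappa\sigma/g)^{1+\eps}\big)
\]
that inherits this security. It uses only $m,\kappa,g,\sigma$ and oracle access to $F$.
\end{theorem}

Repetition gives seed length about $\kappa\, m\,(\sigma/g)^2$. There is no conflict with \cite{CGVZ18}: our number of calls is a large polynomial, and we do not preserve Shannon entropy.

\paragraph{What is not achieved.}
For an arbitrary strong one-way function, Theorem~\ref{t:owf} gives seed length $n^{7/2+\eps}$, which is worse than the bound of \cite{VZ12}. Whether $n^3$ can be beaten in that generality remains open. We also do not resolve the question, left open in \cite{HLN24}, of an unconditional coding theorem for randomized time-bounded Kolmogorov complexity. Finally, our constants grow very quickly with $1/\eps$, and the construction is not practical.

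\section{Proof Overview}

The proof of Theorem~\ref{t:main} has three parts.
\begin{enumerate}
\item We compose sources in two ways. Running them in parallel \emph{adds} their information contents. Running them in series takes the \emph{minimum}, and does not lengthen the input.
\item We alternate the two operations. Each round multiplies the input length and the gap by a large constant $c$, but multiplies the spread by only $32$.
\item When the gap is much larger than the spread, one hash function produces a pseudorandom bit and a fresh input, and we iterate.
\end{enumerate}

\subsection{Flattening by Minima of Sums}

The series composition of $F_1$ and $F_2$ is $F_2\circ\varphi\circ F_1$ for a pairwise independent hash function $\varphi$. This is one step of the randomized iterate \cite{GKL93,HHR06}. If the second sample has less information content than the first, it is distributed as if $F_2$ had received a uniform input. If it has more, the second step is essentially injective. In both cases the result has the smaller of the two information contents.

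Series composition alone does not reduce the spread, because the minimum of many variables with an exponential lower tail fluctuates as much as one of them. We use this stability in our favor. A sum of $c$ variables of spread $\sigma$ fluctuates by about $\sigma\sqrt c$, but its far tail decays exponentially on the scale $\sigma$. The minimum of $2^{O(c)}$ such sums lies in that tail, so it should fluctuate by only $O(\sigma)$.

This can fail if the tail has large jumps. We prevent jumps by appending a random number of fresh bits to each sum, which makes the relevant part of the tail exponential up to a constant factor. After $L$ rounds, the gap is about $c^Lg$ and the spread is about $32^L\sigma$.

The recursion ``minimum of sums'' is the zero-temperature recursion for directed polymers on hierarchical lattices, introduced by Derrida and Griffiths \cite{DG89}. Alternating two operations in order to concentrate a distribution is also reminiscent of Valiant's amplification \cite{Val84}. We use no result from either work.

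\subsection{Preserving the Gap}

It is harder to show that the gap survives. Which of two sources attains the minimum cannot be decided efficiently, so a hybrid argument cannot simply condition on it.

We therefore split the output distribution into pieces according to an inefficient \emph{tag} that approximates the information content. Each piece must be indistinguishable from a piece that is $2^g$ times more spread out. In a series composition, the pieces on which the second source attains the minimum are \emph{statistically} the same in the real and ideal experiments. Subtracting them from the whole output gives indistinguishability on what remains.

This argument costs only an additive amount of circuit size, but it makes the tags less accurate by a constant factor. Exact tags can be restored with the minimax argument of \cite{BSW03}, at a polynomial cost in circuit size. We restore them once every $\Omega(\log m)$ rounds. There are $O(\log m)$ rounds, so the total loss is polynomial.

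\section{Preliminaries}

\subsection{Notation}

Logarithms are to base $2$. Circuits have arbitrary gates of fan-in two. Thus fixing inputs or negating the output does not increase their size, and constant functions are allowed.

A \emph{measure} is a nonnegative function $\mu$ on $\bin^m$, and $|\mu|$ is its total mass. We write $\mu\le\alpha$ if $\mu(y)\le\alpha$ for every $y$. For real functions $\xi$ and $D$ on $\bin^m$, let $\xi(D):=\sum_y\xi(y)D(y)$. Define
\[
\|\xi\|_S:=\max\{\,|\xi(D)| : D\text{ is a circuit of size at most }S\,\}.
\]
This satisfies the triangle inequality, and $\|\xi\|_S\le\|\xi\|_1$.

\subsection{Useful Tools}

A hash function is always a random affine map over $\mathbb F_2$ with a Toeplitz matrix. Such a map is pairwise independent, and its key length is linear in its input and output lengths.

\begin{lemma}[Leftover hash lemma \cite{HILL99}]\label{l:lhl}
Let $Z$ have min-entropy at least $k+2\kappa$, and let $\psi$ be an independent hash function with $k$ output bits. Then $(\psi,\psi(Z))$ is within statistical distance $2^{-\kappa}$ of uniform.
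\end{lemma}

\begin{lemma}[Goldreich and Levin \cite{GL89}]\label{l:gl}
There is a randomized oracle algorithm with the following property. Suppose that a possibly randomized oracle $B$ satisfies $|\Prob_\rho[B(\rho)=\langle w,\rho\rangle]-1/2|\ge\alpha$ for some $w\in\bin^n$. Given $n$ and $\alpha$, the algorithm runs in time $(n/\alpha)^{O(1)}$ and outputs $w$ with probability at least $(\alpha/n)^{O(1)}$.
\end{lemma}

\section{Generators from a Coding Gap}

In this section we prove Theorem~\ref{t:main}.

\subsection{Tagged Sources}

A \emph{tagged source} of length $m$ is a pair $(F,\tau)$ with $F\colon\bin^m\to\bin^m$ and $\tau\colon\bin^m\to\{0,\dots,m\}$. The tag $\tau$ is used only in the analysis and need not be efficiently computable. The \emph{pieces} of the source are the measures
\[
\mu_h(y):=\Prob_x[F(x)=y,\ \tau(x)=h].
\]
An input $x$ is \emph{$s$-proper} if $|\iota_F(x)-\tau(x)|\le s$. We call $s$ the \emph{slack}. The following is immediate.

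\begin{fact}\label{f:proper}
The $s$-proper inputs with tag at most $h$ have at most $2^{h+s}$ distinct outputs. The output of an $s$-proper input with tag at least $h$ has probability at most $2^{-h+s}$.
\end{fact}

\begin{definition}\label{d:err}
The \emph{error} of $(F,\tau)$ with slack $s$, gap $g$ and size $S$ is
\[
\err_{s,g,S}(F,\tau):=\Prob_x[x\text{ is not $s$-proper}]+\min_{(\nu_h)}\sum_h\|\mu_h-\nu_h\|_S .
\]
The minimum is over measures $\nu_h$ with $\nu_h\le2^{-h-g}$ and $|\nu_h|\le|\mu_h|$.
\end{definition}

The error does not increase if we raise $s$ or lower $g$ or $S$. The condition $|\nu_h|\le|\mu_h|$ can always be enforced by scaling $\nu_h$ down. This at most doubles $\|\mu_h-\nu_h\|_S$, because $|\nu_h|-|\mu_h|\le\|\mu_h-\nu_h\|_S$.

The next lemma adapts the conversion of metric entropy into pseudoentropy from \cite{BSW03}.

\begin{lemma}\label{l:minimax}
Let $F\colon\bin^m\to\bin^m$ and $\eta\in(0,1]$. Suppose that every circuit $D$ of size at most $S$ satisfies
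\[
\Prob_x[D(F(x))=1\text{ and }\log|D|\le\iota_F(x)+g]\le e .
\]
Then $\err_{1,g,S'}(F,\lfloor\iota_F\rfloor)\le(m+1)(e+\eta)$ for some $S'=\Omega(\eta^2S/m)$, provided $S'\ge1$.
\end{lemma}

\begin{proof}
Every input is $1$-proper. Fix $h$. Let $\mathcal V$ be the compact convex set of measures $\nu\le2^{-h-g}$ with $|\nu|\le|\mu_h|$. Let
\[
v:=\min_{\nu\in\mathcal V}\max_D\,(\mu_h-\nu)(D),
\]
where $D$ ranges over circuits of size at most $S'$. Since $|\nu|\le|\mu_h|$, we have $(\nu-\mu_h)(D)\le(\mu_h-\nu)(1-D)$. So the optimal $\nu$ satisfies $\|\mu_h-\nu\|_{S'}\le v$, and it suffices to show that $v\le e+\eta$. Assume $v>\eta$.

By the minimax theorem, there is a distribution over circuits whose acceptance probability $\bar B$ satisfies $(\mu_h-\nu)(\bar B)\ge v$ for all $\nu\in\mathcal V$. By Hoeffding's inequality and a union bound, some average $B$ of $q=O(m/\eta^2)$ of these circuits is within $\eta/2$ of $\bar B$ at every point. Hence $(\mu_h-\nu)(B)\ge v-\eta$ for all $\nu\in\mathcal V$.

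Let $\nu^*\in\mathcal V$ be obtained by filling points to capacity, in decreasing order of $B$, until the mass $|\mu_h|$ or the points run out. Let $D_j$ accept when at least $j$ of the $q$ circuits accept. Then $D_j$ has size at most $S$, and
\[
B=\frac1q\sum_{j=1}^qD_j,\qquad \nu^*(D_j)=\min\{|\mu_h|,\ |D_j|\,2^{-h-g}\}.
\]
Some $j$ satisfies $(\mu_h-\nu^*)(D_j)\ge v-\eta>0$. For this $j$ the minimum is less than $|\mu_h|\le1$, so $\log|D_j|<h+g$. Inputs with tag $h$ have $\iota_F\ge h$. The hypothesis now gives $v-\eta\le\mu_h(D_j)\le e$.
\end{proof}

\begin{lemma}[Refreshing the tags]\label{l:refresh}
Let $(F,\tau)$ have length $m$ and let $e:=\err_{s,g,S}(F,\tau)$. With $\eta$ and $S'$ as in Lemma~\ref{l:minimax},
\[
\err_{1,\ g-s-\kappa-1,\ S'}(F,\lfloor\iota_F\rfloor)\le(m+1)(e+2^{-\kappa}+\eta).
\]
Moreover, $\lfloor\iota_F\rfloor$ and $\tau$ differ by at most $s+1$ except with probability $e$.
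\end{lemma}

\begin{proof}
Put $g':=g-s-\kappa-1$. Let $D$ have size at most $S$, and let $d:=\log|D|$. If $x$ is $s$-proper and $d\le\iota_F(x)+g'$, then $\tau(x)\ge d-g'-s$. Hence
\[
\Prob_x[D(F(x))=1,\ d\le\iota_F(x)+g']\le e+\sum_{h\ge d-g'-s}2^d\,2^{-h-g}\le e+2^{-\kappa}.
\]
Apply Lemma~\ref{l:minimax}. The last assertion holds on all $s$-proper inputs.
\end{proof}

\subsection{Parallel and Series Composition}

In this subsection, $\mu^i_h$ denotes the pieces of $(F_i,\tau_i)$, and $\nu^i_h$ denotes measures attaining the minimum in Definition~\ref{d:err}.

\begin{lemma}[Parallel composition]\label{l:par}
Let $F(x_1,x_2):=(F_1(x_1),F_2(x_2))$ and $\tau(x_1,x_2):=\tau_1(x_1)+\tau_2(x_2)$. Let $m$ be the length of $F$. Then
\[
\err_{s_1+s_2,\ g_1+g_2-\log(m+1),\ S}(F,\tau)\le\err_{s_1,g_1,S}(F_1,\tau_1)+\err_{s_2,g_2,S}(F_2,\tau_2).
\]
\end{lemma}

\begin{proof}
Information contents add, so a pair of proper inputs is $(s_1+s_2)$-proper. Put $\nu_h:=\sum_{i+j=h}\nu^1_i\otimes\nu^2_j$. Then $\nu_h\le(m+1)2^{-h-g_1-g_2}$ and $|\nu_h|\le|\mu_h|$. We have
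\[
\mu^1_i\otimes\mu^2_j-\nu^1_i\otimes\nu^2_j=(\mu^1_i-\nu^1_i)\otimes\mu^2_j+\nu^1_i\otimes(\mu^2_j-\nu^2_j).
\]
Fixing one half of the input of a circuit shows that $\|\xi\otimes\mu\|_S\le|\mu|\,\|\xi\|_S$ for every measure $\mu$. Sum over $i$ and $j$.
\end{proof}

For $\theta\ge0$, define the \emph{approximate minimum}
\[
u\wedge_\theta v:=\begin{cases}v&\text{if }v\le u-\theta,\\ u&\text{otherwise.}\end{cases}
\]
It is at most $u$, and it lies between $\min\{u,v\}$ and $\min\{u,v\}+\theta$.

\begin{lemma}[Series composition]\label{l:ser}
Let $(F_1,\tau_1)$ and $(F_2,\tau_2)$ have length $m$. Let $s\ge\kappa\ge2$ be integers, let $g\ge0$, and put
\[
e_i:=\err_{s,g,S}(F_i,\tau_i),\qquad \lambda:=e_1+e_2+(m+1)^22^{-\kappa}.
\]
Let $\varphi\colon\bin^m\to\bin^m$ be a random hash function, and define
\[
F:=F_2\circ\varphi\circ F_1,\qquad \tau(x):=\tau_1(x)\wedge_{4s}\tau_2(\varphi(F_1(x))).
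\]
Let $S'$ be $S$ minus an upper bound on the circuit size of $F_2\circ\varphi$. Then:
\begin{enumerate}
\item $\Exp_\varphi[\err_{7s,\ g-7s,\ S'}(F,\tau)]=O(\lambda)$.
\item The expected statistical distance between $\tau(x)$ and $\tau_1(x_1)\wedge_{4s}\tau_2(x_2)$ is $O(\lambda)$, where $x,x_1,x_2$ are uniform and independent.
\end{enumerate}
The hidden constants are absolute.
\end{lemma}

\begin{proof}
Throughout, ``proper'' means $s$-proper. For a measure $\rho$ and a set $\mathcal T$ of tags, define
\[
\rho[\mathcal T](z):=\sum_y\rho(y)\cdot\mathbf 1\big[\tau_2(\varphi(y))\in\mathcal T,\ F_2(\varphi(y))=z\big].
\]
We use the abbreviations $\rho[t]$, $\rho[\le t]$, $\rho[>t]$ and $\rho[\mathrm{all}]$.

\begin{claim}\label{c:hash}
Let $\rho\le2^{-k}$ be a fixed measure with $|\rho|\le1$.
\begin{enumerate}
\item[(a)] $\displaystyle\Exp_\varphi\sum_{t\le k-3s}\big\|\rho[t]-|\rho|\,\mu^2_t\big\|_1\le2|\rho|e_2+(m+1)2^{-\kappa}$.
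\item[(b)] There is a measure $\rho'\le2^{-k+6s+1}$, depending on $\varphi$, such that
\[
\Exp_\varphi\big\|\rho[>k-4s]-\rho'\big\|_1\le|\rho|e_2+2^{-\kappa}.
\]
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:hash}]\renewcommand{\qedsymbol}{$\diamond$}
Each $\varphi(y)$ is uniform. So the improper inputs of $F_2$ contribute expected mass at most $|\rho|e_2$ to $\sum_t\rho[t]$, and mass at most $|\rho|e_2$ to $\sum_t|\rho|\mu_t^2$. We discard these contributions.

For (a), fix $t\le k-3s$. Let $p_z$ be the probability that a uniform input of $F_2$ is proper, has tag $t$ and has output $z$. By pairwise independence, the remaining mass of $\rho[t]$ at $z$ has mean $|\rho|p_z$ and variance at most $\sum_y\rho(y)^2p_z\le2^{-k}p_z$. By Fact~\ref{f:proper}, at most $2^{t+s}$ of the $p_z$ are nonzero. By the Cauchy--Schwarz inequality, the expected $\ell_1$ deviation is at most
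\[
\sum_z\sqrt{2^{-k}p_z}\le\sqrt{2^{t+s-k}}\le2^{-\kappa}.
\]

For (b), obtain $\rho'$ from the remaining measure by deleting every point of mass greater than $2^{-k}+2^{-k+5s+\kappa}$. This threshold is at most $2^{-k+6s+1}$. Fix $y$, and condition on a proper value of $\varphi(y)$ with tag greater than $k-4s$. Its output $z$ has probability at most $2^{-k+5s}$ under $F_2$. Hence the strings $y'\ne y$ send expected mass at most $2^{-k+5s}$ to $z$. By Markov's inequality, $z$ is deleted with probability at most $2^{-\kappa}$.
\end{proof}

For two families of measures with the same index set, write $\alpha\approx\beta$ if the expected sum of the distances $\|\alpha-\beta\|_{S'}$ over all indices is $O(\lambda)$.

After removing the improper inputs of $F_1$, whose total mass is at most $e_1$, the piece $\mu^1_h$ is bounded by $2^{-(h-s)}$. The measure $\nu^1_h$ is bounded by $2^{-(h+g)}$. Applying Claim~\ref{c:hash} for each $h$ gives
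\begin{align}
\mu^1_h[t]&\approx|\mu^1_h|\,\mu^2_t &&\text{over pairs with } t\le h-4s,\label{e:real}\\
\nu^1_h[t]&\approx|\nu^1_h|\,\mu^2_t &&\text{over pairs with } t\le h+g-4s,\label{e:ideal}\\
\nu^1_h[>h+g-4s]&\approx\rho'_h, &&\text{where } \rho'_h\le2^{-h-g+6s+1}.\label{e:top}
\end{align}
These three relations even hold in the $\ell_1$ norm. Comparing total masses in \eqref{e:real} proves the second assertion of the lemma: for each value $h$ of $\tau_1$, it gives the probability of each outcome $t\le h-4s$, and all remaining mass receives the tag $h$.

\paragraph{The gap.}
A circuit of size $S'$ composed with $F_2\circ\varphi$ has size at most $S$. Therefore
\[
\mu^1_h[\mathrm{all}]\approx\nu^1_h[\mathrm{all}].
\]
Since $\sum_h(|\mu^1_h|-|\nu^1_h|)\le e_1$ and $g\ge0$, relations \eqref{e:real} and \eqref{e:ideal} give
\[
\mu^1_h[\le h-4s]\approx\nu^1_h[\le h-4s].
\]
Subtract the second display from the first. Then use \eqref{e:ideal}, \eqref{e:top} and $\mu^2_t\approx\nu^2_t$ to get
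\[
\mu^1_h[>h-4s]\approx\nu^1_h[>h-4s]\approx\rho'_h+|\nu^1_h|\sum_{h-4s<t\le h+g-4s}\nu^2_t .
\]
By the definition of $\tau$, the pieces of $(F,\tau)$ are
\[
\mu_h=\mu^1_h[>h-4s]+\sum_{j\ge h+4s}\mu^1_j[h].
\]
Using \eqref{e:real} once more, we obtain $\mu_h\approx\nu_h$, where
\[
\nu_h:=\rho'_h+|\nu^1_h|\sum_{h-4s<t\le h+g-4s}\nu^2_t+\sum_{j\ge h+4s}|\mu^1_j|\,\nu^2_h .
\]
Pointwise, $\nu_h\le2^{-h-g}(2^{6s+1}+2^{4s}+1)\le2^{-h-(g-7s)}$. We scale $\nu_h$ down if its mass exceeds $|\mu_h|$.

\paragraph{The slack.}
Let $x$ be uniform, and put $y:=F_1(x)$, $x':=\varphi(y)$ and $z:=F_2(x')$. Except with probability $e_1+e_2$ over $x$ and $\varphi$, both $x$ and $x'$ are proper. We consider only such runs.

If $\tau(x)=h$, then $\tau_1(x)=h$ or $\tau_2(x')=h$. By Fact~\ref{f:proper}, for each fixed $\varphi$ these runs have at most $2^{h+s+1}$ outputs. So those with $\iota_F(x)>h+7s$ have probability at most $2^{1-6s}\le2^{-\kappa}$. We sum this over $h$.

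For the other direction, condition on $x$ and $x'$. The probability of $z$ under $F$ is $2^{-\iota_{F_1}(x)}$ plus the contribution of the strings $y'\ne y$. By pairwise independence, this contribution has expectation at most $2^{-\iota_{F_2}(x')}$. Thus, except with probability $2^{-\kappa}$,
\[
\iota_F(x)\ge\min\{\iota_{F_1}(x),\ \iota_{F_2}(x')-\kappa\}-1\ge\tau(x)-5s-\kappa-1\ge\tau(x)-7s .
\]
Hence $x$ is $7s$-proper for $(F,\tau)$ except with probability $O(\lambda)$.
\end{proof}

\subsection{The Minimum of Sums}

Fix an integer $c\ge2$, and put
\[
A:=10c,\qquad b:=2^{7c}.
\]
Let $J(u)$ be the number of leading zeros of $u\in\bin^A$. For uniform $u$, we have $\Prob[J\ge j]=2^{-j}$ for integers $0\le j\le A$.

\begin{lemma}\label{l:spread}
Let $Z_1,\dots,Z_c$ be independent copies of a variable with spread $\sigma$. Let $W:=Z_1+\dots+Z_c-2\sigma J$, with $J$ independent of the $Z_i$. Let $R$ be the minimum of $b$ independent copies of $W$. Then every random variable $R'$ with $|R'-R|\le\sigma$ has spread $32\sigma$.
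\end{lemma}

The constant $32$ does not depend on $c$. This is the source of the saving.

\begin{proof}
Shift and scale so that $\sigma=1$ and $\Exp[2^{|Z_i|}]\le2$. Put $V:=\sum_iZ_i$ and $Q:=\Exp[2^{-V/2}]$. Then $\Exp[2^{|V|}]\le2^c$, and the Cauchy--Schwarz inequality gives $2^{-c/2}\le Q\le2^{c/2}$.

We have $\Prob[W\le-t]=\Prob[J\ge(t+V)/2]$. Since $\Prob[J\ge v]\le2^{-v}$ for every real $v$,
\begin{equation}\label{e:up}
\Prob[W\le-t]\le Q\,2^{-t/2}\qquad\text{for all }t.
\end{equation}
Conversely, $\Prob[J\ge v]\ge2^{-v-1}$ for $0\le v\le A$. If $4c\le t\le16c$ and $|V|\le4c$, then $(t+V)/2$ lies in this range. The other values of $V$ contribute little to $Q$, because
\[
\Exp\big[2^{-V/2}\,\mathbf 1[|V|>4c]\big]\le2^{-2c}\Exp[2^{|V|}]\le2^{-c}\le Q/2 .
\]
Therefore
\begin{equation}\label{e:low}
\Prob[W\le-t]\ge Q\,2^{-t/2}/4\qquad\text{for }4c\le t\le16c.
\end{equation}

Let $t_0:=2\log(bQ)$, which lies in $[13c,15c]$. Let $u\ge0$. By \eqref{e:up} and a union bound, $\Prob[R\le-t_0-u]\le2^{-u/2}$. We bound $p(u):=\Prob[R>-t_0+u]$ in three ranges.
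\begin{itemize}
\item If $u\le t_0-4c$, then \eqref{e:low} gives $p(u)\le\exp(-2^{u/2}/4)\le4\cdot2^{-u/2}$.
\item If $t_0-4c\le u\le t_0+4c$, then $u\le2(t_0-4c)$. Hence $p(u)\le p(t_0-4c)\le4\cdot2^{-u/4}$.
\item If $v:=u-t_0\ge4c$, then $\Prob[W>v]\le\Prob[V>v]\le2^{c-v}\le2^{-3v/4}$. Since $b\ge2$ and $u\le5v$, we get $p(u)\le2^{-3v/2}\le2^{-u/4}$.
\end{itemize}
Thus $\Prob[|R+t_0|>u]\le5\cdot2^{-u/4}$, and so $\Prob[|R'+t_0|>u]\le6\cdot2^{-u/4}$. Integrating the tail gives
\[
\Exp\big[2^{|R'+t_0|/32}\big]\le1+6\cdot\frac{1/32}{1/4-1/32}<2 .\qedhere
\]
\end{proof}

The term $-2\sigma J$ is realized by a \emph{noise source} $P_\sigma$, where $\sigma$ is an integer. It maps $(u,v)\in\bin^A\times\bin^{2A\sigma}$ to $(u,v')$, where $v'$ is $v$ with its last $2\sigma J(u)$ bits set to zero. Its information content is exactly
\[
A+2A\sigma-2\sigma J(u).
\]
With this value as the tag and with $\nu_h=\mu_h$, it has error $0$ for slack $0$, gap $0$ and every size.

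\subsection{Proof of Theorem~\ref{t:main}}

We may assume that $T\ge N^C$ for a constant $C$ as large as we wish, since otherwise the security claim is empty. As $T\le2^\kappa\le2^m$, we may likewise assume that $m$ is larger than any fixed constant.

\paragraph{The network.}
Let $c:=2^{5+\lceil5/\eps\rceil}$, and let $A$ and $b$ be as above. Put $\sigma_l:=2\cdot32^l\sigma$. Let $L$ be the least integer such that
\[
(c/32)^L\ge40\kappa\sigma/g .
\]
Starting from $F_0:=F$, define for $0\le l<L$
\begin{align*}
W_l&:=\underbrace{F_l\times\dots\times F_l}_{c\text{ copies}}\times P_{\sigma_l},\\
F_{l+1}&:=W_l\circ\varphi_{l,b-1}\circ W_l\circ\dots\circ W_l\circ\varphi_{l,1}\circ W_l .
\end{align*}
Here $\times$ denotes parallel composition, and the $\varphi_{l,j}$ are independent hash functions. We refer to their descriptions as the \emph{keys}. All copies of $F_l$ use the same keys.

The length of $F_l$ satisfies $m_{l+1}=c\,m_l+A(1+2\sigma_l)$. Since $\sigma\le m$ and $c\ge64$, this gives $m_l=O(c^lm)$. Since $c\le(c/32)^{1+\eps}$,
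\[
M:=m_L=O\big(m(\kappa\sigma/g)^{1+\eps}\big).
\]
The keys have total length $\sum_lb\cdot O(m_l)=O(M)$. Also $\kappa\sigma/g\le m$, so $L=O(\log m)$ and $M=O(m^3)$. In particular, $\kappa\ge\log T\ge\log(M+1)$. The function $F_L$ makes $(bc)^L=m^{O(1)}$ calls to $F$ and has circuit size $N^{O(1)}$.

\paragraph{The invariant.}
Let $\eta\in[1/T,1]$ be a parameter to be fixed later. We define tags $\tau_l$ for $F_l$, together with numbers $s_l,g_l,S_l$ that do not depend on the keys. Let $e_l$ be the sum of two terms:
\begin{itemize}
\item $\err_{s_l,g_l,S_l}(F_l,\tau_l)$;
\item the infimum of the statistical distance from $\tau_l(x)$ to a variable with spread $\sigma_l$.
\end{itemize}
Thus $e_l$ is a function of the keys. With the constant $\Gamma:=c\cdot7^{b-1}$, we maintain
\begin{equation}\label{e:inv}
\kappa\le s_l\le\frac{g}{10\Gamma},\qquad g_l\ge\frac{(c^l+1)\,g}{2}.
\end{equation}

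Start with $\tau_0:=\lfloor\iota_F\rfloor$, $s_0:=\kappa$ and $g_0:=g$. Then \eqref{e:inv} holds because $g\ge\kappa m^\eps$ and $m$ is large. By Jensen's inequality, $\tau_0$ has spread $2\sigma=\sigma_0$. Lemma~\ref{l:minimax} gives $S_0=\Omega(\eta^2T/m)$ and $e_0\le2(m+1)\eta$.

One round consists of three steps.
\begin{enumerate}
\item Tag $W_l$ by applying Lemma~\ref{l:par} $c$ times. The slack is $s:=c\,s_l$. The gap is at least $c\,g_l-c\log(M+1)\ge c\,g_l-s$.
\item Tag $F_{l+1}$ by applying Lemma~\ref{l:ser} $b-1$ times. In the $j$-th application, the first source is the chain built so far and the second is $W_l$. Both are taken with slack $7^{j-1}s$ and with the current gap and size. The final slack is $7^{b-1}s=\Gamma s_l$. Steps 1 and 2 together lose at most $\sum_{j<b}7^js\le2\Gamma s_l$ from the gap $c\,g_l$.
\item If $10\Gamma^2s_l\le g$, put $s_{l+1}:=\Gamma s_l$. Otherwise, refresh the tags by Lemma~\ref{l:refresh} and put $s_{l+1}:=\kappa$. A refresh loses at most $3\Gamma s_l$ more from the gap.
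\end{enumerate}
The total loss is at most $5\Gamma s_l\le g/2$. Hence all intermediate gaps are nonnegative, and \eqref{e:inv} is preserved with $g_{l+1}:=c\,g_l-g/2$.

We next check the spread. Up to an additive constant, the tag of $W_l$ is the sum of $c$ independent copies of $\tau_l$ and of $-2\sigma_lJ$. By the second part of Lemma~\ref{l:ser}, the tag after step 2 is statistically close to an iterated approximate minimum of $b$ independent copies of the tag of $W_l$. This differs from the true minimum by at most $\sum_{j=1}^{b-1}4\cdot7^{j-1}s\le\Gamma s_l$. A refresh moves the tag by at most $\Gamma s_l+1$, except with probability at most the current error. The total deviation is at most $3\Gamma s_l\le g\le\sigma_l$. So Lemma~\ref{l:spread} applies, and $\tau_{l+1}$ is close to a variable with spread $32\sigma_l=\sigma_{l+1}$.

Each round uses a constant number of applications of the lemmas. All their error bounds, and the statistical distances in the preceding paragraph, are linear in the incoming errors. We take expectations over the new keys, conditioned on the earlier ones. For a constant $K$, a round without a refresh satisfies
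\[
\Exp[e_{l+1}]\le K\big(\Exp[e_l]+M^22^{-\kappa}\big),\qquad S_{l+1}\ge S_l-N^{O(1)}.
\]
A refresh adds $\eta$ to the error and multiplies it by $O(M)$. It also multiplies the size by $\Omega(\eta^2/M)$.

Between two refreshes the slack grows from $\kappa$ to more than $\kappa m^\eps/(10\Gamma^2)$, by a factor $\Gamma$ per round. This takes $\Omega(\log m)$ rounds, so there are only $O(1)$ refreshes. Since $K^L=m^{O(1)}$ and $2^{-\kappa}\le\eta$,
\[
\Exp[e_L]\le N^{O(1)}\eta,\qquad S_L\ge T\,(\eta/N)^{O(1)}-N^{O(1)}.
\]
Choose $\eta:=T^{-\gamma}$ for a small enough constant $\gamma>0$. Taking $C$ large, we get $S_L\ge T^{1/2}$, and all intermediate sizes are at least this large.

\paragraph{One pseudorandom bit.}
Fix the keys. Write $H:=F_L$, $w:=\kappa\sigma_L$ and $e:=e_L+2^{-\kappa}$. By the choice of $L$,
\[
g_L\ge c^Lg/2\ge10w,
\]
and both $s_L$ and $\kappa$ are at most $w$. By Markov's inequality, there is a number $a$ such that $|\tau_L-a|\le w$ except with probability $O(e)$.

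Let $\psi\colon\bin^{2M}\to\bin^{M+1}$ be a hash function, and let $x$ and $x'$ be independent and uniform.

\begin{claim}\label{c:step}
Circuits of size $S_L-M^{O(1)}$ have advantage $O(e)$ in distinguishing
\[
\big(\psi,\ H(x),\ \psi(x,H(x'))\big)\quad\text{from}\quad\big(\psi,\ H(x),\ u\big),
\]
where $u\in\bin^{M+1}$ is uniform.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:step}]\renewcommand{\qedsymbol}{$\diamond$}
We may assume that $e$ is less than a small constant. Let $\nu_h$ be the measures of Definition~\ref{d:err} for $(H,\tau_L)$, and put $\nu:=\sum_{h\ge a-w}\nu_h$. Then $\nu\le2^{1-a+w-g_L}$. Also, $\nu$ is within $O(e)$ of the distribution of $H(x')$ in the norm $\|\cdot\|_{S_L}$. In particular, $|\nu|\ge1-O(e)\ge1/2$.

Let $Y$ be drawn from $\nu/|\nu|$. It has min-entropy at least $a-w+g_L-2$. Replacing $H(x')$ by $Y$ changes the acceptance probability by $O(e)$.

Except with probability $O(e)$, we have $\iota_H(x)\le a+w+s_L\le a+2w$. For each such value of $H(x)$, the string $x$ is uniform on at least $2^{M-a-2w}$ points. Given this value, $(x,Y)$ has min-entropy at least
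\[
M+g_L-3w-2\ge M+1+2\kappa .
\]
Now apply Lemma~\ref{l:lhl}.
\end{proof}

\paragraph{The generator.}
We reuse the seed as in \cite{VZ12}. The seed consists of the keys, the function $\psi$, and two strings $x',x_0\in\bin^M$. Its length is $d=O(M)$. Put $y_0:=H(x')$. For $j=0,\dots,2d-1$, compute
\[
(x_{j+1},\beta_{j+1}):=\psi(x_j,y_j),\qquad y_{j+1}:=H(x_j),
\]
where $\beta_{j+1}$ is a single bit. The output is $\beta_1\cdots\beta_{2d}$. The generator does not need to know $a$.

By Claim~\ref{c:step}, the tuple $(\psi,y_1,x_1,\beta_1)$ is indistinguishable from a fresh copy of $(\psi,y_0,x_0)$ followed by a uniform bit. The later steps are computed by a circuit of size $N^{O(1)}$. A hybrid argument over the $2d$ steps therefore bounds the advantage of circuits of size $S_L-N^{O(1)}$ by $O(de)$. Averaging over the keys gives advantage at most $N^{O(1)}T^{-\gamma}$. This proves Theorem~\ref{t:main}. \qed

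\section{Generators from Commitments and One-Way Functions}

\subsection{Puzzles with Unique Solutions}

If $W$ is determined by $Y$, then its information content given $Y$ is zero. If $W$ is nevertheless hard to find, then conditional coding fails in the most extreme way. Both applications reduce to this situation.

\begin{definition}
A \emph{$T$-secure puzzle of density $\delta$} is a sampler that uses $n$ random bits and outputs $(Y,W)\in\bin^n\times\bin^n$, for which there are a set $\cA$ and a function $w(\cdot)$ such that:
\begin{enumerate}
\item $\Prob[Y\in\cA]\ge\delta$;
\item $\Prob[Y\in\cA,\ W\ne w(Y)]\le1/T$;
\item $\Prob[Y\in\cA,\ C(Y)=W]\le1/T$ for every circuit $C$ of size at most $T$.
\end{enumerate}
Neither $\cA$ nor $w$ needs to be efficiently computable.
\end{definition}

\begin{theorem}\label{t:puzzle}
For every constant $\eps>0$, every $T$-secure puzzle of density $\delta$ yields a generator with seed length $O\big((n^2(\kappa/\delta)^{3/2})^{1+\eps}\big)$ that inherits its security.
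\end{theorem}

\begin{proof}
We prove the bound with $2\eps$ in place of $\eps$, and assume $\eps\le1/10$. Put
\[
B:=n\kappa/\delta,\qquad t:=\lceil8\kappa B^{2\eps}/\delta\rceil,\qquad g:=\lfloor\delta t/4\rfloor .
\]
The source $F$ draws $t$ independent puzzles $(Y_i,W_i)$ and $t$ uniform strings $\rho_i\in\bin^n$. It outputs all the triples $(Y_i,\rho_i,\beta_i)$, where $\beta_i:=\langle W_i,\rho_i\rangle$. We pad its input to length $m:=t(2n+1)$.

\paragraph{The spread.}
The variable $\iota_F$ is a sum of $t$ independent terms in $[0,2n]$. Hoeffding's lemma gives
\[
\Exp\big[2^{|\iota_F-\Exp\iota_F|/(n\sqrt t)}\big]\le2\exp\big((\ln2)^2/2\big)\le4 .
\]
By Jensen's inequality, $\iota_F$ has spread $\sigma:=\max\{g,\lceil2n\sqrt t\rceil\}$, and $\sigma\le m$.

\paragraph{The hard-core bit.}
For a circuit $D'$ and a uniform bit $u$, let
\[
\Delta(y,w):=\Prob_\rho[D'(y,\rho,\langle w,\rho\rangle)=1]-\Prob_{\rho,u}[D'(y,\rho,u)=1].
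\]
There is $T'=T^{\Omega(1)}/n^{O(1)}$ such that every $D'$ of size at most $T'$ satisfies
\begin{equation}\label{e:gl}
\Exp\big[\mathbf 1[Y\in\cA]\cdot|\Delta(Y,W)|\big]\le1/T'.
\end{equation}
Indeed, suppose not. Then with probability at least $1/(2T')$ we have $Y\in\cA$ and $|\Delta(Y,W)|\ge1/(2T')$. Consider the predictor that outputs $u$ if $D'(Y,\rho,u)$ accepts, and $1-u$ otherwise. It equals $\langle W,\rho\rangle$ with probability $1/2+\Delta(Y,W)$. Applying Lemma~\ref{l:gl} and fixing its randomness contradicts the third property of the puzzle.

\paragraph{The gap.}
Let $I:=\{i:Y_i\in\cA\}$. Let $V$ be the output of $F$ with the bits $\beta_i$, $i\in I$, deleted. Let $\iota(V)$ be the information content of $V$. Except with probability $t/T$, the deleted bits equal $\langle w(Y_i),\rho_i\rangle$, which is determined by $V$. Hence
\[
\iota_F\le\iota(V)+\kappa
\]
except with probability $t/T+2^{-\kappa}$. Since $\delta t\ge8\kappa$, the Chernoff bound gives $|I|\ge\delta t/2$ except with probability $2^{-\kappa}$.

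Let $D$ be a circuit of size at most $T'$, and put $d:=\log|D|$. Let $E$ be the event that $|I|\ge\delta t/2$ and $\iota(V)\ge d-g-\kappa$. Then
\[
\Prob[D\text{ accepts},\ d\le\iota_F+g]\le\Prob[D\text{ accepts},\ E]+t/T+2\cdot2^{-\kappa}.
\]
For $i=1,\dots,t$ in turn, replace $\beta_i$ by a uniform bit whenever $Y_i\in\cA$. Fix the other triples. When $Y_i\in\cA$, the event $E$ depends on the $i$-th triple only through $Y_i$, because $\rho_i$ is uniform and $\beta_i$ is deleted. So by \eqref{e:gl}, each replacement changes $\Prob[D\text{ accepts},\ E]$ by at most $1/T'$.

After all replacements, each output satisfying $E$ has probability $2^{-\iota(V)-|I|}$. Therefore
\[
\Prob[D\text{ accepts},\ E]\le2^d\cdot2^{-(d-g-\kappa)-\delta t/2}\le2^{-\kappa}.
\]
Thus $F$ has a $T^{\Omega(1)}/N^{O(1)}$-secure coding gap $g$.

\paragraph{The parameters.}
We have $m\le27B^{1+2\eps}$, so
\[
\kappa m^\eps\le1.4\,\kappa B^{2\eps}\le2\kappa B^{2\eps}-1\le g .
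\]
Theorem~\ref{t:main} therefore applies. Since $t\ge\kappa/\delta$ and $\kappa\le n$, we have $\kappa\sigma/g=O(n\sqrt{\kappa/\delta})$. The seed length is
\[
O\Big(B^{1+2\eps}\big(n\sqrt{\kappa/\delta}\big)^{1+\eps}\Big)\le O\Big(\big(n^2(\kappa/\delta)^{3/2}\big)^{1+2\eps}\Big).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{t:com} and~\ref{t:owf}}

In both proofs, we pad the strings of the puzzle to a common length.

\begin{proof}[Proof of Theorem~\ref{t:com}]
Choose $W\in\bin^\kappa$ uniformly. For each $i$, draw $16\kappa$ independent samples from $X_{W_i}$. Let $Y$ be the list of all these samples, and let $\cA$ contain every string.

Some test accepts $X_0$ and $X_1$ with probabilities that differ by at least $1/2$. By Hoeffding's inequality, counting the samples that it accepts determines all of $W$, except with probability $\kappa\exp(-2\kappa)\le2^{-\kappa}$.

Replacing the samples one at a time by samples from $X_0$ makes $Y$ independent of $W$. So a circuit of size $T-O(\kappa)$ finds $W$ with probability at most $2^{-\kappa}+16\kappa^2/T$. We have obtained a $T/N^{O(1)}$-secure puzzle of density $1$ and length $O(\kappa^2n)$. Apply Theorem~\ref{t:puzzle}, with $\eps/2$ in place of $\eps$.
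\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:owf}]
We use the hashing step of \cite{HILL99}. Let $\cH$ be a set of images such that every circuit of size $S$ has probability at most $1/S$ of inverting $f(x)$ while $f(x)\in\cH$.

Given $r\le n$, draw $x\in\bin^n$ and a hash function $h\colon\bin^n\to\bin^{n+2}$. Let $h_r$ denote its first $r+2$ output bits. Output
\[
Y:=(f(x),r,h,h_r(x)),\qquad W:=x .
\]
Let $\cA$ consist of the tuples $(y,r,h,v)$ such that $y\in\mathcal L_r\cap\cH$ and exactly one preimage $x$ of $y$ has $h_r(x)=v$. On $\cA$, the solution is determined.

If $f(x)\in\mathcal L_r$, then another preimage collides with $x$ with probability less than $2^{r+1}/2^{r+2}=1/2$. Hence
\[
\Prob[Y\in\cA]\ge\tfrac12\Prob[f(x)\in\mathcal L_r\cap\cH].
\]
Given $y$, $r$ and $h$, each tuple in $\cA$ has conditional probability $1/|f^{-1}(y)|\le4\cdot2^{-(r+2)}$. An inverter can therefore choose $h$ and $v$ uniformly and run a solver for the puzzle. It loses at most a factor of $4$ in success probability. So the puzzle is $\Omega(S)$-secure and has length $O(n)$.

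For the first item, let $\cH$ be the set of all images and let $S:=T$. The puzzle has density $\delta/2$, and Theorem~\ref{t:puzzle} applies.

For the second item, let $S:=T^{1/2}/N^{O(1)}$, and start with $\cH$ equal to the set of all images. As long as some circuit of size $S$ inverts a subset of $\cH$ of probability greater than $1/S$, remove that subset. This happens at most $S$ times. Running all the circuits used and checking their answers takes size at most $T$, and inverts every removed image. Hence the final set $\cH$ has probability at least $\delta$.

Now let the sampler choose $r$ itself, uniformly from $\{0,\dots,2^{\lceil\log(n+1)\rceil}-1\}$, and output a dummy pair outside $\cA$ if $r>n$. The inverter above chooses $r$ in the same way. The sets $\mathcal L_r$ partition the images, so the puzzle has density at least $\delta/(4(n+1))$. Apply Theorem~\ref{t:puzzle}.
\end{proof}

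\end{document}
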